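# INVARIANT CURVES WITHOUT GAPS AT COMPLEX INSTABILITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytic 4D symplectic mappings near a transition from stability to complex instability. The known persistence theorems for the bifurcating invariant curves leave gaps at the resonances between internal and normal frequencies. We prove that, for a Diophantine rotation number, an invariant curve exists for *every* nearby parameter value on the bifurcating side, and that it is uniformly close to the normal form curve to any order. This holds in the direct and in the inverse case, for any irrational angle of collision. In the direct case there are also curves making any number of turns, and every Diophantine number is the rotation number of infinitely many invariant curves. The results apply to Pfenniger's mappings $T_s$ and $T_t$.

## 1. Introduction

When two pairs of eigenvalues of a symplectic mapping collide on the unit circle and leave it, a fixed point becomes complex unstable. Pfenniger [15] and Ollé and Pfenniger [14] followed this transition numerically in two mappings, $T_s$ and $T_t$. For an irrational collision they found bifurcating invariant curves, on the unstable side for $T_s$ and on the stable side for $T_t$. Further along the family, [14] reports a resonant gap, doubled curves and asymmetric pairs. More computations are in [8], and the normal form is analysed in [2],[12].

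Persistence of the curves was proved by Ollé, Pacha and Villanueva [13] for a direct transition with Diophantine collision angle, and by Broer, Hanßmann and Hoo [3] in a quasi-periodic setting with parameters. These theorems impose Melnikov conditions between the internal and normal frequencies. Hence, even for a fixed Diophantine rotation number, they exclude parameter values throughout the normally elliptic range. Near elliptic tori such gaps can be exponentially small [9], but they remain.

In this paper we remove the Melnikov conditions, as well as the Diophantine condition on the collision angle. We show that the torsion of the normal form is *indefinite* near the whole elliptic part of the family, up to its parabolic end. We then select a thin resonant 2-torus around the normal form curve, foliated by curves with the required rotation number, and prove that one of these survives.

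Survival at a simple resonance under arbitrary perturbations goes back to Cheng [4] in the convex case, and to Plotnikov and Kuznetsov [16] in the saddle case; see also [6],[19], and [18] for most frequencies. We need a version for mappings, with a threshold polynomial in the order of the resonance, and we prove it in Section 4.

## 2. Symplectic mappings

Let $f_L$ be a real analytic family of 4D symplectic mappings fixing the origin. At $L=L_{crit}$ let the Jacobian have double, non-semisimple eigenvalues $e^{\pm2\pi ik}$, with $0<k<1/2$. We call $k$ *$N$-nonresonant* if $mk\notin\mathbb Z$ for $1\le m\le N$.

In that case, for $N\ge4$, there are analytic coordinates $z=(X,Y)\in\mathbb R^2\times\mathbb R^2$, symplectic up to a constant factor, in which $f_L$ differs by $O(|z|^N)$ from the time-one map of

$$H=\theta S+\tfrac12|Y|^2-\tfrac12\mu|X|^2+\tfrac14b|X|^4+Z(|X|^2,S),\qquad S=X_1Y_2-X_2Y_1 .\tag{1}$$

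This is the usual normal form [2],[12]. One removes the terms not commuting with the rotation by $2\pi k$, and normalizes the logarithm of the remaining, nearly unipotent, jet. The polynomial $Z$ contains $|X|^2S$, $S^2$ and terms of degree at least 3 in $(|X|^2,S)$. The coefficients depend on $L$, with $\theta=2\pi k$ and $\mu=0$ at $L_{crit}$. The origin is complex unstable when $\mu>0$.

We assume $b\neq0$ and scale it to $b=1$ (*direct* case) or $b=-1$ (*inverse* case). If $f_L$ is odd, we take the coordinate change odd.

With $R=|X|$ and radial momentum $p_R$ we have $H=\theta S+p_R^2/2+W(R,S)$, where

$$W=\frac{S^2}{2R^2}-\frac{\mu R^2}2+\frac{bR^4}4+Z .$$

Given $\nu$ near $k$, put $\delta=2\pi\nu-\theta$. A circle with rotation number $\nu$ corresponds to $p_R=0$, $W_R=0$, $W_S=\delta$. We solve these equations for $R^2$ and $S/R^2$ by the implicit function theorem. A small circle $\Gamma_0(t)$, $t\in\mathbb T=\mathbb R/\mathbb Z$, exists exactly when $b(\mu+\delta^2)>0$, and its radius $A$ satisfies

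$$bA^2\big(1+O(|\delta|+A^2)\big)=\mu+\delta^2,\qquad S/A^2=\delta+O(A^2).\tag{2}$$

An *invariant curve with rotation number $\nu$* is an analytic embedding $\Gamma$ of $\mathbb T$ with $f_L(\Gamma(t))=\Gamma(t+\nu)$. We write $\nu\in DC(\gamma,\tau)$ if $|m\nu-l|\ge\gamma m^{-\tau}$ for all integers $m\ge1$ and $l$. We take $\tau$ to be an integer.

The mappings $T_s$ and $T_t$ of [14], without dissipation, are

$$\begin{aligned}x_2'&=x_1+x_2, & x_1'&=x_1+K\sin x_2'+L\,\Phi(x_2'+x_4'),\\ x_4'&=x_3+x_4, & x_3'&=x_3-L\,\Phi(x_2'+x_4'),\end{aligned}$$

with $\Phi=\sin$ and $\Phi=\tan$ respectively. They are odd and preserve $dx_1\wedge dx_2-dx_3\wedge dx_4$. For $-8<K<0$ the transition occurs at $L_{crit}=-K/4$, with $\cos2\pi k=1+K/4$, and $\mu$ has the sign of $L-L_{crit}$.

## 3. Transition from stability to complex instability

Our main result concerns the bifurcating family.

**Theorem 1.** *Given integers $\tau\ge1$ and $p\ge2$, there is $N$ with the following property. If $k$ is $N$-nonresonant, there is $r_0>0$ such that, whenever*

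$$|L-L_{crit}|<r_0,\qquad|\nu-k|<r_0,\qquad b(\mu+\delta^2)>0,\qquad\nu\in DC(A^p,\tau),$$

*the following hold.*

*(a) $f_L$ has an invariant curve $\Gamma_1$ with rotation number $\nu$, and $|\Gamma_1(t)-\Gamma_0(t)|\le A^p$ for all $t$.*

*(b) In the direct case, for each integer $1\le n\le A^{-p}$ there is an invariant curve $\Gamma_n$ with rotation number $\nu/n$, and $|\Gamma_n(t)-\Gamma_0(nt)|\le A^p$ for all $t$. If $f_L$ is odd, $\Gamma_n$ can be chosen disjoint from the invariant curve $-\Gamma_n$.*

Every irrational $k$ is allowed, for all $\tau$ and $p$. The normal frequency does not appear in the hypotheses. Part (b) gives curves with $n$ turns, and asymmetric pairs, arbitrarily near the transition.

The closeness is in the uniform norm. In the elliptic range our curves wind many times around $\Gamma_0$, and we do not assert that they are $C^1$-close to it or linearly stable. The Cantor families of [3],[13] do have these properties. Nor do we identify the curves in (b) with the particular branches computed in [14].

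The second result describes the neighbourhood of the central fixed point.

**Theorem 2.** *There is an absolute constant $N_0$ such that, if $k$ is $N_0$-nonresonant, the following hold for all $L$ near $L_{crit}$.*

*(a) In the direct case, and in the inverse case with $\mu<0$, every Diophantine number is the rotation number of infinitely many invariant curves. They occur in every neighbourhood of the origin if $\mu\le0$, and within distance $O(\sqrt\mu)$ of it if $\mu>0$.*

*(b) In the inverse case with $\mu\ge0$, the origin is the only complete orbit in a neighbourhood that does not depend on $L$.*

Part (b) adapts a classical instability argument [17] and is included for contrast.

Let us apply these results to $T_s$ and $T_t$. With $u=x_2$, $w=x_2+x_4$ and $\Delta$ the second difference along an orbit,

$$\Delta w=K\sin u,\qquad\Delta(u-w)=L\,\Phi(w).$$

Put $s=4\sin^2\pi\nu$ and $L_\nu=s+s^2/K$, so that $L_\nu\le L_{crit}$. The characteristic polynomial at $e^{2\pi i\nu}$, divided by $e^{4\pi i\nu}$, equals $|K|(L-L_\nu)$. From (1) it also equals $4\sin^2\theta\,(\mu+\delta^2)(1+o(1))$. Thus $L-L_\nu$ has the sign of $\mu+\delta^2$.

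Write $\Phi(w)=w+cw^3+\dots$, with $c=-1/6$ for $T_s$ and $c=1/3$ for $T_t$. On a small approximate invariant circle, the first harmonics $\hat u$ and $\hat w>0$ satisfy

$$-s\hat w=K\big(\hat u-\tfrac18|\hat u|^2\hat u\big)+O(\hat w^5),\qquad s(\hat w-\hat u)=L\big(\hat w+\tfrac34c\hat w^3\big)+O(\hat w^5).$$

At the transition $s\to-K/2$ and $\hat u/\hat w\to1/2$. Eliminating $\hat u$ gives

$$L-L_\nu=\frac{K(1+24c)}{128}\,\hat w^2\,(1+o(1)).$$

Since $1+24c$ equals $-3$ and $9$ respectively, comparison with (2) shows that $T_s$ is direct and $T_t$ is inverse. Theorem 2 therefore applies for all but finitely many $K$, and Theorem 1 gives the following.

**Corollary.** *Let $-8<K<0$ with $k$ irrational, and fix $\gamma,\tau$. For all $\nu\in DC(\gamma,\tau)$ near $k$ and all $L$ near $L_{crit}$, there is an invariant curve with rotation number $\nu$ for $T_s$ if $L>L_\nu$, and for $T_t$ if $L<L_\nu$. On it both $x_2$ and $x_4$ equal $U\cos2\pi t+o(U)$, where*

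$$U^2=\frac{32\,|L-L_\nu|}{3|K|}\quad(T_s),\qquad U^2=\frac{32\,|L-L_\nu|}{9|K|}\quad(T_t).$$

For the value $K=-1$ used in [14], $e^{2\pi ik}=(3+i\sqrt7)/4$ is algebraic and is not a root of unity. So $k$ is Diophantine by Baker's theorem [1]. Hence $T_s$ has an invariant curve with rotation number exactly $k$ for every $L$ in some interval $(1/4,\,1/4+r_0)$.

## 4. Invariant curves on resonant tori

From now on, the letter $C$ denotes constants depending only on $\tau$ and $p$, and never on $N$.

Let $F(q,q')$, $q\in\mathbb R^2$, be the generating function of a twist mapping, with momenta $-\partial_1F$ and $\partial_2F$. Write $q^\pm(t)=q(t\pm\nu)$, and $\langle\cdot\rangle$ for the mean in $t$. Invariant curves are obtained from solutions of

$$E(q):=\partial_1F(q,q^+)+\partial_2F(q^-,q)=0,\qquad q(t+1)=q(t)+e_1 .\tag{3}$$

**Proposition.** *Let $\Lambda\ge10$ and $\nu\in DC(1/\Lambda,\tau)$. Let $\Sigma$ be $\mathbb T$ or a point $\{a_0\}$. Let*

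$$F=F_0(q_2,v)+F_1(q,v),\qquad v=q'-q-\nu e_1,$$

*be real analytic and 1-periodic in $q_1$, and also in $q_2$ if $\Sigma=\mathbb T$. Suppose $F_0,F_1$ are holomorphic where $|\mathrm{Im}\,q_1|$, $\mathrm{dist}(q_2,\Sigma)$ and $|v|$ are less than $1/\Lambda$, with $|F_0|\le\Lambda$ and $|F_1|\le\varepsilon$. Assume one of the following.*

*(R) $\Sigma=\mathbb T$, $F_0$ depends only on $v$, and $M=D^2F_0(0)$ satisfies $\det M\le-1/\Lambda$ and $|M_{11}|\ge1/\Lambda$.*

*(H) $\Sigma=\{a_0\}$ and $(t,a_0)$ solves (3) for $F_0$, with real normal multipliers $e^{\pm\chi}$, $\chi\ge1/\Lambda$. Along this curve $|\det\partial_1\partial_2F_0|\ge1/\Lambda$, and $\partial_a^2F_0(a,0)\ge1/\Lambda$ at $a=a_0$.*

*There is $N_1(\tau)$ such that, if $\varepsilon\le\Lambda^{-N_1}$, equation (3) has an analytic solution $(t,a_*)+u(t)$ with $a_*\in\Sigma$ and $|u|+|u'|\le\varepsilon^{1/7}$.*

Case (R) is a quantitative version for mappings of the theorem in [16], and (H) is the familiar hyperbolic case. The proof combines the Lagrangian Newton method [10] with the idea, taken from [4], of following minima of the averaged action.

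*Proof.* In case (R) we may change the sign of $F$ so that $M_{11}<0$. Set

$$\varepsilon_0=\varepsilon^{1/2},\quad\varepsilon_{i+1}=\varepsilon_i^{31/30},\quad\rho_i=\varepsilon_i^{1/10},\quad\sigma_i=\varepsilon_i^{1/20},\quad s_i=\frac{1+2^{-i}}{8\Lambda}.$$

We use the algebra norms $\|f\|=\sup_a\sum_m|f_m(a)|e^{2\pi|m|s}$, where $f_m$ are the Fourier coefficients in $t$. The sign $\lesssim$ allows a factor $(2^i\Lambda)^C$ and the loss of a small fixed fraction of $s_i-s_{i+1}$ in the width $s$. For large $N_1$ these factors are less than $\varepsilon_i^{-1/1000}$.

At step $i$ we have real analytic functions $q=(t,a)+u(t,a)$ and $\lambda(a)$, holomorphic for $|\mathrm{Im}\,t|<s_i$ and $a\in U_i$, such that

$$E(q)=\lambda e_2+\mathcal R,\qquad\|\mathcal R\|\le\varepsilon_i .\tag{4}$$

We start from $u=0$ and $\lambda_0=\partial_aF_0(a,0)$, with $U_0$ the complex $2\rho_0$-neighbourhood of $\Sigma$. We also assume inductively that $u$ and $\lambda-\lambda_0$ have norm at most $\sum_{j<i}\varepsilon_j^{1/2}$, together with their derivatives of order up to $\tau+1$ in $t$ and 3 in $a$.

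*Choice of $a$.* Let $G_i(a)=\langle F(q,q^+)\rangle$ at real points of $U_i$, and $G_i=G_{i-1}$ at the other real points of $U_0$. Define

$$\Sigma_i=\{a:\ G_i(a)\le\inf G_i+3\varepsilon_i^{3/4}\},$$

and let $U_{i+1}$ be the complex $\rho_{i+1}$-neighbourhood of $\Sigma_i$.

The correction below gives $|G_i-G_{i-1}|\le\varepsilon_{i-1}^{3/4}$, and therefore $\Sigma_i\subset\Sigma_{i-1}$. So $U_i$ contains the disc of radius $\rho_i$ about each point of $\Sigma_i$. This also holds for $i=0$, since in case (H) the set $\Sigma_0$ lies within $\varepsilon_0^{1/3}$ of $a_0$.

For $a\in\Sigma_i$ and $h=\varepsilon_i^{1/4}$ we have $G_i(a\pm h)\ge G_i(a)-3h^3$. By (4), $G_i'=\ell+O(\varepsilon_i)$, where $\ell=\lambda\langle\partial_aq_2\rangle$. Taylor's formula gives

$$\pm h\ell+\tfrac12h^2\ell'\ge-\Lambda^Ch^3 .$$

Hence $|\ell|\le\Lambda^Ch$ and $\ell'\ge-\Lambda^Ch$. Since $\langle\partial_aq_2\rangle$ is close to 1,

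$$|\lambda|\le\Lambda^C\varepsilon_i^{1/4},\qquad\lambda'\ge-\sigma_i/2\qquad\text{on }\Sigma_i .\tag{5}$$

For the rest of the step we work on the $\rho_i/2$-neighbourhood of $\Sigma_i$. There $\|D\mathcal R\|\lesssim\varepsilon_i/\rho_i$, where $D$ is the derivative in $(t,a)$.

*The linearized equation.* Let $\mathcal L$ be the linearization of $E$ at $q$. Put $Q=Dq$ and $g=(\partial_tu_2,\partial_au_2)^T$, so that $Q^Te_2=e_2+g$. Write $\nabla w=w^+-w$ and $\nabla^*w=w^--w$, and decompose

$$\mathcal C:=-Q^T\,\partial_1\partial_2F(q,q^+)\,Q^+=B+\beta\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad B=B^T .$$

Since $\mathcal LQ=D(E(q))$, we have

$$Q^T\mathcal L(Qw)=\big(Q^TD(E(q))\big)w-\mathcal C\nabla w+(\mathcal C^T\nabla w)^- .$$

The matrix $Q^TD(E(q))$ equals a symmetric matrix minus $\mathcal C+(\mathcal C^-)^T$. By (4) it also equals $\lambda'(e_2+g)e_2^T+Q^TD\mathcal R$. Comparing antisymmetric parts,

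$$2\nabla^*\beta=\lambda'g_1+O(\|D\mathcal R\|).\tag{6}$$

Substitution yields $Q^T\mathcal L(Qw)=\mathcal Kw+O(\|D\mathcal R\|\,\|w\|)$, where

$$\mathcal Kw=\nabla^*(B\nabla w)+\begin{pmatrix}\nabla^*\big(\beta(w_2+w_2^+)\big)\\[2pt] \beta\nabla w_1+(\beta\nabla w_1)^-+\lambda'(1+g_2)w_2\end{pmatrix}.$$

We shall find $w$ with $\langle w\rangle=0$, and a scalar $\zeta(a)$, such that

$$\mathcal Kw+\sigma_iw_2e_2-\zeta(e_2+g)=-Q^T\mathcal R .\tag{7}$$

The first component has zero mean on both sides. On the right this follows from $\langle\partial_tq\cdot E(q)\rangle=0$. We may thus regard $\zeta$ as the zero mode of the second unknown, and (7) as a square system.

Replace $B$, $\beta$, $\lambda'(1+g_2)+\sigma_i$ and $g$ by constants $B_0$, $\beta_0$, $\kappa$ and $0$. With $\xi=2\sin\pi m\nu$, the resulting operator acts on the mode $m\ne0$ by

$$\xi^2B_0+\begin{pmatrix}0&-2i\beta_0\sin2\pi m\nu\\2i\beta_0\sin2\pi m\nu&\kappa\end{pmatrix}.$$

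The determinant of this matrix is

$$\xi^2\big[(\det B_0+\beta_0^2)\,\xi^2+(B_0)_{11}\kappa-4\beta_0^2\big].\tag{8}$$

*Case (R).* Fix $\bar a\in\Sigma_i$ with $|a-\bar a|<\rho_i/2$. Take

$$B_0=M,\qquad\beta_0=\langle\beta\rangle(\bar a),\qquad\kappa=\lambda'(\bar a)+\sigma_i .$$

Both $\beta_0$ and $\kappa$ are at most $\Lambda^C\sigma_0$ in size. By (5), $\kappa\ge\sigma_i/2$ and $|\lambda'(\bar a)|\le\kappa$. No term in the bracket of (8) is positive; this is where indefiniteness is used. The bracket therefore has modulus at least $(\xi^2+\kappa+\beta_0^2)/2\Lambda$.

Let $\mathcal D$ be the Fourier multiplier $\mathrm{diag}\big(|\xi|,(\xi^2+\kappa+\beta_0^2)^{1/2}\big)$ for $m\neq0$, and 1 on the zero mode. After multiplication by $\mathcal D^{-1}$ on both sides, the constant operator has an inverse of norm at most $\Lambda^C$.

The induction bounds, (6), and $|\xi|\ge\Lambda^{-1}|m|^{-\tau}$ give

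$$\begin{aligned}\|B-M\|+\|\mathcal D^{-1}g\|&\le\Lambda^C\varepsilon_0^{1/2},\\ \|\beta-\beta_0\|+\|\lambda'(1+g_2)+\sigma_i-\kappa\|&\le\Lambda^C(\kappa\varepsilon_0^{1/2}+\rho_i)\le\Lambda^C\sigma_0\kappa .\end{aligned}$$

The multiplier $\nabla\mathcal D^{-1}$ has norm at most 1, and the second entry of $\mathcal D^{-1}$ is at most $\kappa^{-1/2}$. Hence the difference between the operator in (7) and the constant one has norm at most $\Lambda^C\sigma_0$ after the same multiplication. A Neumann series solves (7).

*Case (H).* Take for $B_0,\beta_0$ the values for $F_0$ along $(t,a_0)$, and $\kappa=\lambda_0'(a_0)$. As a function of $e^{2\pi im\nu}$, the determinant (8) vanishes at the multipliers $1,1,e^{\pm\chi}$. Its bracket therefore equals

$$\det(\partial_1\partial_2F_0)\,(\xi^2+2\cosh\chi-2),$$

which has modulus at least $\Lambda^{-3}$. All coefficients differ from the constant ones by at most $\Lambda^C\sigma_0$. So the same Neumann series works with $\mathcal D=\mathrm{diag}(|\xi|,1)$.

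*The correction.* In both cases small divisors enter only through the two outer factors $\mathcal D^{-1}$, so $\|w\|+|\zeta|\lesssim\varepsilon_i$. By uniqueness the solution does not depend on $\bar a$, and it is real analytic in $a$.

Replace $q$ by $q+Qw$ and $\lambda$ by $\lambda+\zeta$. The new residual is $\lesssim\sigma_i\varepsilon_i+\varepsilon_i^2/\rho_i$, hence at most $\varepsilon_{i+1}$. On $U_{i+1}$ the required derivatives of the increments are $\lesssim\varepsilon_i\rho_i^{-3}$, hence at most $\varepsilon_i^{1/2}$. Also $|G_{i+1}-G_i|\lesssim\varepsilon_i$. This closes the induction.

Choose $a$ in the intersection of the nested nonempty compact sets $\overline{\Sigma_i}$. The curves $q(\cdot,a)$ converge on $|\mathrm{Im}\,t|<1/8\Lambda$, and $\lambda(a)\to0$ by (5). The limit solves (3). In case (H) we absorb $a-a_0$ into $u$. The bound $\varepsilon^{1/7}$ follows from $2\varepsilon_0^{1/2}+\varepsilon_0^{1/3}\ll\varepsilon^{1/7}$. ∎

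We now select the resonance. Call an exact symplectic mapping in variables $(\varphi,I)\in\mathbb T^2\times\mathbb R^2$ *$(\Lambda,\varepsilon)$-admissible* if it is holomorphic for $|\mathrm{Im}\,\varphi|,|I|<1/\Lambda$ and differs there by at most $\varepsilon$ from $(\varphi+\omega(I),I)$. Here $\omega$ is the gradient of a real analytic function bounded by $\Lambda$ on this domain, and

$$\det D\omega(0)\le-1/\Lambda,\qquad|\partial_1\omega_1(0)|\ge1/\Lambda .\tag{9}$$

**Lemma 1.** *Let $\Lambda\ge10$, $\nu\in DC(1/\Lambda,\tau)$, $1\le n\le\Lambda$ and $n\nu\equiv\omega_1(0)\pmod1$. There is $N_2(\tau)$ such that, if $\varepsilon\le\Lambda^{-N_2}$, a $(\Lambda,\varepsilon)$-admissible mapping has an invariant curve with rotation number $\nu$ of the form*

$$\varphi(t)=\varphi_*+t\,(n,j)+\psi(t),\qquad|I(t)|<1/\Lambda,$$

*where $j\ge\Lambda$ is odd, $\psi$ is periodic and $|\psi|\le\Lambda^{-2}j^{-1}$.*

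*Proof.* We first recall a density property of a number in $DC(\gamma,\tau)$. Any $\lceil\gamma^{-1}(3/h)^\tau\rceil$ consecutive multiples of it meet every arc of length $h$. Indeed, its first continued fraction denominator $m>3/h$ is at most $\gamma^{-1}(3/h)^\tau$, and $m$ consecutive multiples meet every arc of length $3/m$.

In a ball $|I|\le\Lambda^{-C}$, (9) holds up to a factor 2. Along the curve $\omega_1=\omega_1(0)$ in this ball, $\omega_2$ covers an interval of length at least $\Lambda^{-C}$.

Put $j=1+2nl$ and apply the density property to $2n\nu\in DC(\Lambda^{-C},\tau)$. Every block of $\Lambda^C$ consecutive integers contains an $l$ for which

$$\omega(I_*)\equiv\nu\,(n,j)\pmod{\mathbb Z^2}$$

at some point $I_*$ of that curve. The quadratic form $D\omega(I_*)^{-1}$ takes at $(n,j)$ the value

$$\frac{j^2\,\partial_1\omega_1-2nj\,\partial_1\omega_2+n^2\,\partial_2\omega_2}{\det D\omega}.$$

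By starting the block at a sufficiently large power of $\Lambda$, we make its modulus at least 1, with $\Lambda\le j\le\Lambda^C$.

Near $I_*$ the mapping has a generating function $F_0(v)+O(\Lambda^C\varepsilon)$ on a complex domain of size $\Lambda^{-C}$, with $D^2F_0(0)=D\omega(I_*)^{-1}$. It is periodic by exactness. The unimodular change

$$\varphi=\begin{pmatrix}n&1\\j&2l\end{pmatrix}q$$

takes the rotation vector to $(\nu,0)$ modulo $\mathbb Z^2$. Hypothesis (R) now holds with $\Lambda^C$ in place of $\Lambda$, and the Proposition gives the curve. ∎

## 5. The bifurcating curves

Put

$$r=(\delta^2+A^2)^{1/2},\qquad d=\delta/r,\qquad\alpha=bA^2/r^2,$$

so that $|\alpha|+d^2=1$. Measure $R$, $p_R$ and $S$ in units of $A$, $rA$ and $rA^2$. By (2), the Hamiltonian becomes $\theta S+r(p_R^2/2+W)$, where now

$$W=\frac{S^2}{2R^2}-\frac{(\alpha-d^2)R^2}2+\frac{\alpha R^4}4+O(\alpha r).$$

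The error term is holomorphic on a fixed domain. The circle $\Gamma_0$ is at $R=1$, $S=S_0=d+O(\alpha r)$, where $W_R=0$ and $W_S=d$. At this point, up to $O(\alpha r)$,

$$\begin{gathered}\Omega^2:=W_{RR}=4d^2+2\alpha,\qquad W_{RS}=-2d,\qquad W_{SS}=1,\\ W_{RRS}=6d,\qquad W_{RRR}=6\alpha-12d^2,\qquad W_{RRRR}=60d^2+6\alpha .\end{gathered}\tag{10}$$

In the direct case $\Omega^2\ge1$. In the inverse case it changes sign. We write $\mathcal H=p_R^2/2+W-dS$ for the Hamiltonian in the frame rotating with $\Gamma_0$.

**Lemma 2.** *Let $r$ be small and $\Omega^2\ge-A^{3p}$. Around some invariant 2-torus of $H$ there are action-angle variables in which $f_L$ is $(A^{-C},A^{N-C})$-admissible, with $\omega_1(0)=\nu$. Each real point $(\varphi,I)$ of their domain lies within $A^p/2$ of $\Gamma_0(\varphi_1)$ in the unscaled coordinates.*

*Proof.* Let $J$ be the radial action and write $p_R^2/2+W=h(S,J)$. The frequency vector is $(\theta+rh_S,\,rh_J)/2\pi$. We need a torus with $h_S=d$, $h_{SS}\ne0$ and $\det D^2h<0$, with polynomial bounds. (The frequency map of the quartic normal form is studied in [7].)

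*Elliptic range, $\Omega^2>A^{3p}$.* Put $\ell=A^p\Omega^2$ and

$$R=1+\ell\xi,\qquad p_R=\ell\Omega\eta,\qquad S=S_0+\ell\Omega^2\sigma .$$

Up to a constant, on a fixed polydisc,

$$\mathcal H/(\ell\Omega)^2=\tfrac12(\eta^2+\xi^2)+W_{RS}\,\xi\sigma+\tfrac12\Omega^2W_{SS}\,\sigma^2+O(A^p).$$

The Birkhoff normal form converges in one degree of freedom, uniformly in the parameter $\sigma$. So $h$ is holomorphic and bounded for $|S-S_0|,|J|<A^C$.

The usual formulas for an anharmonic oscillator, together with (10), give at $(S_0,0)$

$$\begin{aligned}\Omega^2h_{SS}&=\Omega^2W_{SS}-W_{RS}^2=2\alpha+O(\alpha r),\\ \Omega^3h_{SJ}&=\tfrac12\big(\Omega^2W_{RRS}-W_{RRR}W_{RS}\big)=12\alpha d+O(\alpha r),\\ \Omega^4h_{JJ}&=\tfrac18\Omega^2W_{RRRR}-\tfrac5{24}W_{RRR}^2=48\alpha d^2-6\alpha^2+O(\alpha r).\end{aligned}$$

The middle expressions are polynomials in the derivatives (10), so the errors are uniform as $\Omega\to0$. Consequently

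$$\Omega^6\det D^2h=-12\alpha^2\big(4d^2+\alpha+O(r)\big).\tag{11}$$

If $\alpha>0$, then $4d^2+\alpha\ge1$. If $\alpha<0$, the inequality $\Omega^2>0$ gives $|\alpha|\le2/3+O(r)$, and $4d^2+\alpha=4-5|\alpha|\ge1/2$. The torsion is thus indefinite throughout this range.

Since $|\alpha|\ge A^2$, we have $|h_{SS}|\ge A^C$ and $\det D^2h\le-A^C$. Take $J$ equal to a sufficiently high power of $A$, and solve $h_S=d$ for $S$. The two bounds persist, and $(S,J)$ is the required torus.

*Parabolic range, $|\Omega^2|\le A^{3p}$.* Here $\alpha=-2/3+O(r)$ and $d^2=1/3+O(r)$, so $W_{RRR}$ and $W_{RS}$ are bounded away from zero. Put $\ell=A^p$, and scale $R-1$, $p_R$ and $S-S_0$ by $\ell^2$, $\ell^3$ and $\ell^4$. After a further diagonal scaling by factors of order one, and up to a constant,

$$\mathcal H/\ell^6=\tfrac12\eta^2+\tfrac13\xi^3-\sigma\xi+O(\ell).$$

Let $\tilde h(\sigma,J)$ be the energy of the closed orbits of the cubic part, in terms of their action. Then $-\tilde h_\sigma$ is the time average of $\xi$. For $\sigma=1$ this average tends to $1$ at the centre and to $-1$ at the separatrix. So $\tilde h_\sigma=0$ on some closed orbit.

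Homogeneity gives $4\sigma\tilde h_\sigma+5J\tilde h_J=6\tilde h$. Differentiating, we find on that orbit

$$4\tilde h_{\sigma\sigma}+5J\tilde h_{\sigma J}=0,\qquad4\tilde h_{\sigma J}+5J\tilde h_{JJ}=\tilde h_J .$$

The period in a cubic well increases with the energy [5], so $\tilde h_{JJ}\le0<\tilde h_J$. It follows that

$$\tilde h_{\sigma J}>0,\qquad\tilde h_{\sigma\sigma}\neq0,\qquad\det D^2\tilde h=-\tfrac14\tilde h_J\tilde h_{\sigma J}<0 .$$

By the implicit function theorem, a torus with these properties persists under the term $O(\ell)$. Undoing the scaling costs only powers of $A$.

*Both ranges.* The rescaled variables $R$, $p_R$, $S$ on the torus differ from their values on $\Gamma_0$ by $O(A^p)$. The angle $2\pi\varphi_1$ differs from the polar angle by the $S$-derivative of the radial generating function. By the scalings above this is $O(\ell/\Omega)$ in the first range and $O(\ell)$ in the second, hence $O(A^p)$. Returning to the unscaled coordinates gains a factor $A$, which proves the distance bound.

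The action-angle chart and its local inverse have derivatives bounded by $A^{-C}$ on a complex domain of size $A^C$, on which $|z|=O(A)$. The remainder in (1) therefore contributes at most $A^{N-C}$. Finally, $f_L$ is symplectic on a ball, hence exact. It remains exact in the chart, because it acts trivially on the homology of the torus. ∎

*Proof of Theorem 1.* Suppose first that $\Omega^2\ge-A^{3p}$, which covers the whole direct case. We have $\nu/n\in DC(A^{2p},\tau)$. Apply Lemmas 2 and 1 to this rotation number, with $\Lambda=A^{-C}$. The smallness condition holds once $N$ is large in terms of $\tau$ and $p$. After a shift of $t$, the resulting curve lies within $A^p$ of $\Gamma_0(nt)$.

The symmetry $z\mapsto-z$ adds $1/2$ to $\varphi_1$. As $j$ is odd, it adds $1/2$ to $j\varphi_1-n\varphi_2$ modulo 1. This function oscillates by at most $4\Lambda^{-2}$ on $\Gamma_n$, so $\Gamma_n$ and $-\Gamma_n$ are disjoint.

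There remains the hyperbolic range $\Omega^2<-A^{3p}$, where $\alpha\le-1/2$. Take the polar angle, divided by $2\pi$, and $R$ as the coordinates $q$. The time-one map of $H$ is the rotation by $2\pi\nu$ composed with the time-$r$ flow of $\mathcal H$.

The Hessian of $\mathcal H$ in $(S,p_R)$ is close to the identity. So this flow has a generating function

$$F_0(R,v)=r\big[\mathfrak L(R,v/r)+O(r)\big],$$

holomorphic for $(R,v/r)$ in a fixed domain, where $\mathfrak L$ is the Lagrangian of $\mathcal H$. Minimizing $\mathcal H$ over the momenta gives

$$\mathfrak L(R,0)=-\alpha\big(R^4/4-R^2/2\big)+O(r).$$

Thus $\partial_R^2F_0(1,0)\ge r/2$. The mixed determinant is of order $r^{-2}$, and the normal multipliers of $\Gamma_0$ are $e^{\pm r|\Omega|}$. Hypothesis (H) holds with $\Lambda=A^{-C}$ and $\varepsilon=A^{N-C}$. For large $N$ the Proposition gives (a). ∎

## 6. The neighbourhood of the fixed point

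*Proof of Theorem 2(a).* If $\mu>0$, choose $\delta=0$, so that $A\sim\sqrt\mu$. Otherwise choose $\delta$ so that $b(\mu+\delta^2)$ is positive and arbitrarily small. In each case $\Omega^2\ge1$. Lemma 2 with $p=2$, which needs no arithmetic condition on $\nu$, gives an $(A^{-C},A^{N_0-C})$-admissible mapping.

The image of its frequency map contains a ball of radius $A^C$. By the usual measure estimate, that ball contains a vector $\omega_0$ with $|m\cdot\omega_0-l|\ge A^C|m|^{-3}$ for all $m\ne0$ and all $l$.

We use Kolmogorov's theorem for exact symplectic mappings in the quantitative form of [11]. Its threshold is polynomial in the Diophantine constant, the analyticity widths, and the bounds for the mapping and the inverse twist. For large $N_0$ it gives an analytic invariant Lagrangian torus with frequency $\omega_0$. This torus is $A^{N_0-C}$-close to the unperturbed one on a strip of width $A^C$. Its averaged torsion therefore still satisfies (9), up to a factor 2.

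Fix this torus, and let $\nu$ be any Diophantine number, of exponent $\tau$. For every $N'$, Birkhoff normalization at the torus puts $f_L$ in the form

$$(\varphi+\omega(I),\,I)+O(|I|^{N'}),\qquad\omega(0)=\omega_0,$$

with $D\omega(0)$ equal to that torsion. For small $\rho$, the density property gives $n\le\rho^{-C}$ and $|I_0|\le\rho/2$ such that $n\nu\equiv\omega_1(I_0)$.

Around $I_0$ the mapping is $(\rho^{-C},\rho^{N'-C})$-admissible. With $N'$ large in terms of $\tau$, Lemma 1 gives an invariant curve with rotation number $\nu$. As $\rho\to0$ its winding number $j$ tends to infinity, so infinitely many of these curves are distinct. They all lie within $O(A)$ of the origin. ∎

*Proof of Theorem 2(b).* For $b=-1$ and $\mu\ge0$, along the flow of (1),

$$\frac d{dt}(X\cdot Y)=|Y|^2+\mu|X|^2+|X|^4+O\big(|X|^3|Y|+|X|^6\big)\ge\tfrac12\big(|Y|^2+|X|^4\big)$$

in a fixed ball. The remainder of the normal form changes $X\cdot Y$ by $O(|z|^5)$. So each iterate of $f_L$ increases $X\cdot Y$ by at least $c_0|z|^4$, with $c_0>0$ independent of $L$.

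A complete orbit in the ball must then tend to the origin in both time directions. Its total increase of $X\cdot Y$ is zero, and hence it is the origin. ∎

## References

[1] A. Baker, *Transcendental Number Theory*, Cambridge Univ. Press (1975), Chapter 3.

[2] T. J. Bridges, R. H. Cushman, R. S. MacKay, Dynamics near an irrational collision of eigenvalues for symplectic mappings, *Fields Inst. Commun.* **4**, 61–79.

[3] H. W. Broer, H. Hanßmann, J. Hoo, The quasi-periodic Hamiltonian Hopf bifurcation, *Nonlinearity* **20** (2007), 417.

[4] C.-Q. Cheng, Birkhoff–Kolmogorov–Arnold–Moser tori in convex Hamiltonian systems, *Commun. Math. Phys.* **177** (1996), 529.

[5] S.-N. Chow, J. A. Sanders, On the number of critical points of the period, *J. Differential Equations* **64** (1986), 51.

[6] L. Corsi, R. Feola, G. Gentile, Lower-dimensional invariant tori for perturbations of a class of non-convex Hamiltonian functions, arXiv:1209.2893.

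[7] H. R. Dullin, A. V. Ivanov, Vanishing twist in the Hamiltonian Hopf bifurcation, arXiv:nlin/0305037.

[8] À. Jorba, M. Ollé, Invariant curves near Hamiltonian–Hopf bifurcations of four-dimensional symplectic maps, *Nonlinearity* **17** (2004), 691.

[9] À. Jorba, J. Villanueva, On the normal behaviour of partially elliptic lower-dimensional tori of Hamiltonian systems, *Nonlinearity* **10** (1997), 783.

[10] M. Levi, J. Moser, A Lagrangian proof of the invariant curve theorem for twist mappings, *Proc. Sympos. Pure Math.* **69** (2001), 733.

[11] R. de la Llave, A. González, À. Jorba, J. Villanueva, KAM theory without action-angle variables, *Nonlinearity* **18** (2005), 855.

[12] J.-C. van der Meer, *The Hamiltonian Hopf Bifurcation*, Lecture Notes in Math. 1160, Springer (1985).

[13] M. Ollé, J. R. Pacha, J. Villanueva, Kolmogorov–Arnold–Moser aspects of the periodic Hamiltonian Hopf bifurcation, *Nonlinearity* **21** (2008), 1759.

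[14] M. Ollé, D. Pfenniger, Bifurcation at complex instability, arXiv preprint (1995).

[15] D. Pfenniger, Numerical study of complex instability. I. Mappings, *Astron. Astrophys.* **150** (1985), 97.

[16] P. Plotnikov, I. Kuznetsov, Kolmogorov's theorem for low-dimensional invariant tori of Hamiltonian systems, arXiv:1506.00383.

[17] A. G. Sokol'skii, On the stability of an autonomous Hamiltonian system with two degrees of freedom in the case of equal frequencies, *J. Appl. Math. Mech.* **38** (1974), 741.

[18] Z. Tong, Y. Qin, Y. Li, Proof of the Poincaré resonance conjecture, arXiv:2612.28524.

[19] F. Trujillo, Surviving lower dimensional tori from an invariant resonant torus with any number of resonances (2025).
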